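\documentclass[a4paper, reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cl}{\mathop{\mathrm{cl}}\nolimits}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Lines, planes, solids, and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first open case of Mason's log-concavity conjecture for the flats of a
matroid, the inequality $W_3^2\ge W_2W_4$ between the numbers of lines, planes, and solids.
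We prove a lower bound for $W_3^2/W_2$ that holds for every matroid.
It implies the strongest form of Mason's inequality whenever each solid is the union of two
lines or satisfies Purdy's inequality $W_1-W_2+W_3\ge 2$.
We verify this condition for all transversal matroids and all positroids.
In the last section we explain why the method does not settle the general case.
\end{abstract}

\subjclass[2020]{Primary: 05B35, 05A20, Secondary: 06C10, 52C35.}
\keywords{matroid, Mason's conjecture, log-concave sequence, Whitney numbers,
Purdy's inequality, transversal matroid, positroid.}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$ and let $W_k$ denote the number of its flats of rank $k$.
Flats of rank one, two, three, and four are called \emph{points}, \emph{lines},
\emph{planes}, and \emph{solids}. We write $n=W_1$.
In 1972, John Mason \cite{mason} made parallel log-concavity conjectures for the independent
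sets and for the flats of $M$. For flats, the weakest version is
$W_k^2\ge W_{k-1}W_{k+1}$ and the strongest one is
\begin{equation}
\label{eq:mason}
 W_k^2\ \ge\ \frac{k+1}{k}\cdot\frac{n-k+1}{n-k}\;W_{k-1}W_{k+1}
 \qquad\text{for } k=1,\ldots,r-1 .
\end{equation}

The conjectures on independent sets are now theorems. Matthias Lenz \cite{lenz} deduced
log-concavity for realisable matroids from the work of Huh and Katz \cite{huh-katz}.
The general case is due to Adiprasito, Huh, and Katz \cite{ahk}, and ultra-log-concavity
was established in \cite{alov,branden-huh}.

Flats behave differently. Matt Larson \cite{larson} recently found a graphic matroid for
which log-concavity fails at $k=74$. Divoux, Larson, Lowen, and Wang \cite{dllw} showed
that $(W_k)$ need not even be unimodal. On the other hand, \eqref{eq:mason} is trivial
for $k=1$. The case $k=2$ is the points-lines-planes conjecture. It was proved for graphic
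matroids by Stonesifer \cite{stonesifer}, for matroids with at most four points on a line
by Paul Seymour \cite{seymour}, and this year for all matroids by Dong, Liu, and Mao \cite{dlm}.
This article is about the next case,
\begin{equation}
\label{eq:lps}
 W_3^2\ \ge\ \frac43\cdot\frac{n-2}{n-3}\;W_2W_4 .
\end{equation}

We relate \eqref{eq:lps} to a linear inequality in rank four. Let $W_i(F)$ be the number of
flats of rank $i$ that are contained in a flat $F$. We say that a solid $Z$ satisfies
\emph{Purdy's inequality} if
\begin{equation}
\label{eq:purdy}
 \chi(Z):=W_1(Z)-W_2(Z)+W_3(Z)\ \ge\ 2 .
\end{equation}
George Purdy proposed this inequality for point sets in $\R^3$ that do not lie on two skew
lines \cite{purdy}. It does not always hold, see Example~\ref{Example:K5} and
\cite{michalek-pokora}. Our main result is the following.

\begin{Theorem}
\label{Theorem:Main}
Let $M$ be a matroid of rank at least four. Suppose that every solid of $M$ is the union of
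two lines or satisfies Purdy's inequality. Then \eqref{eq:lps} holds. Equality holds if and
only if every solid contains exactly four points.
\end{Theorem}

The hypothesis places no bound on the sizes of lines and planes.
We verify it for the matroids that can be built by repeatedly placing a new point freely on a
flat and then deleting elements. We call these matroids \emph{principal}
(Definition~\ref{Definition:Principal}). Larson's counterexample is one of them.

\begin{Theorem}
\label{Theorem:Principal}
Every principal matroid of rank at least four satisfies \eqref{eq:lps}. In particular, this
is true for transversal matroids and for positroids.
\end{Theorem}

Both results are derived from an inequality that is valid for all matroids
(Theorem~\ref{Theorem:General}). We distribute each plane over its lines, using real weights
of either sign, in such a way that all lines receive the same amount. Then $W_3^2/W_2$ is a
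sum of local terms, and each of them can be estimated with an inequality from \cite{dlm}.
Localising a quadratic inequality to flats of small rank is an old idea in this area
\cite{seymour,stonesifer}. The use of a potential is close in spirit to the Bochner-type
arguments behind \cite{alov,branden-huh}.

We do not prove \eqref{eq:lps} for arbitrary matroids, or even for all realisable ones.
In that generality the inequality $W_3^2\ge W_2W_4$ remains open.

\subsection*{Organisation of the article}
Section~\ref{Section:Flats} contains notation and the two results that we quote.
In Section~\ref{Section:Balanced} we introduce balanced weights and prove the general inequality.
Theorem~\ref{Theorem:Main} is proved in Section~\ref{Section:Purdy} and
Theorem~\ref{Theorem:Principal} in Section~\ref{Section:Principal}.
In Section~\ref{Section:Beyond} we look at solids that violate Purdy's inequality.

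\section{Flats}
\label{Section:Flats}

For background on matroids we refer to \cite{oxley}. The lattice of flats does not change
under simplification, so we assume that $M$ is simple. Then $W_1(F)=\abs F$.
Throughout, $X$ denotes a line, $Y$ a plane, and $Z$ a solid, and sums over these letters
range over flats of the corresponding rank.

A line is \emph{long} if it has at least three points. A plane is a \emph{near-pencil} if all
but one of its points are collinear. This includes planes with three points.
Projective planes are understood to have order at least two, so they have at least seven
points and all their lines are long. For a flat $F$ of rank at least three we put
\begin{equation}
 \gamma(F)=W_2(F)-\abs F+1 .
\end{equation}

\begin{Theorem}[\cite{debruijn-erdos}]
\label{Theorem:dBE}
Every flat $F$ of rank at least three satisfies $\gamma(F)\ge1$. A plane $Y$ satisfies
$\gamma(Y)=1$ if and only if it is a near-pencil or a projective plane.
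\end{Theorem}

Let $t=(t_X)$ be a real-valued function on the lines. For a flat $F$ we write
$t(F)=\sum_{X\subseteq F}t_X$. The next statement is the case $i=2$ of
\cite[Theorem~1.1]{dlm}, applied to a simple matroid of rank four. It is a consequence of the
Hodge--Riemann relations of \cite{ahk}.

\begin{Theorem}[\cite{dlm}]
\label{Theorem:DLM}
Let $Z$ be a solid and let $r_X$ be the number of planes $Y$ with $X\subseteq Y\subseteq Z$.
Then every $t$ satisfies
\begin{equation}
 \sum_{Y\subseteq Z}\frac{t(Y)^2}{\abs Y-1}\ \le\
 \frac{t(Z)^2}{\abs Z-1}+\sum_{X\subseteq Z}\frac{r_X-1}{\abs X-1}\,t_X^2 .
\end{equation}
\end{Theorem}

\begin{Remark}
The case $i=3$ of \cite[Theorem~1.1]{dlm} also involves lines, planes, and solids. It counts a
line $X$ with multiplicity $\abs X-1$ and does not directly give \eqref{eq:lps}.
\end{Remark}

\section{Balanced weights}
\label{Section:Balanced}

In this section $M$ is an arbitrary simple matroid of rank at least four. We first write
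$W_3^2/W_2$ as a sum of local terms and then bound these terms from below.

\begin{Definition}
Let $t$ be a real-valued function on the lines. For $X\subseteq Y$, we define the \emph{weight}
\begin{equation}
 w(X,Y)=\frac{1+t(Y)}{W_2(Y)}-t_X .
\end{equation}
We call $t$ \emph{balanced} if $\sum_{Y\supseteq X}w(X,Y)=W_3/W_2$ for every line $X$.
For a solid $Z$ we put
\begin{equation}
 Q_Z(t)=\sum_{X\subseteq Z}\ \sum_{\substack{X\subseteq Y,Y'\subseteq Z\\ Y\ne Y'}}
 w(X,Y)\,w(X,Y'),
\end{equation}
where the inner sum is over ordered pairs of planes.
\end{Definition}

Note that $\sum_{X\subseteq Y}w(X,Y)=1$ for every plane $Y$, and that adding a constant to
$t$ does not change the weights.

\begin{Lemma}
\label{Lemma:Balanced}
There exists a balanced function $t$, and it satisfies
\begin{equation}
\label{eq:identity}
 \frac{W_3^2}{W_2}=\sum_{X\subseteq Y}w(X,Y)^2+\sum_Z Q_Z(t)
 \ \ge\ \sum_Y\frac1{W_2(Y)}+\sum_Z Q_Z(t).
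\end{equation}
\end{Lemma}

\begin{proof}
We have $\sum_{Y\supseteq X}w(X,Y)=o_X-(Kt)_X$, where
\[
 o_X=\sum_{Y\supseteq X}\frac1{W_2(Y)}\qquad\text{and}\qquad
 (Kt)_X=\sum_{Y\supseteq X}\Bigl(t_X-\frac{t(Y)}{W_2(Y)}\Bigr).
\]
The operator $K$ is symmetric and
$\langle t,Kt\rangle=\sum_{X\subseteq Y}\bigl(t_X-t(Y)/W_2(Y)\bigr)^2$. So a function in its
kernel is constant on the lines of each plane. Two lines that meet lie in a plane, and two
disjoint lines both meet a third one. Hence the kernel consists of the constant functions, and
the image consists of the functions with sum zero. Since $\sum_Xo_X=W_3$, the system
$(Kt)_X=o_X-W_3/W_2$ has a solution.

For this solution, $W_3^2/W_2=\sum_X\bigl(\sum_{Y\supseteq X}w(X,Y)\bigr)^2$. Two distinct
planes through a line lie in a unique solid, so expanding the square gives the identity in
\eqref{eq:identity}. The inequality follows from Cauchy--Schwarz, because the $W_2(Y)$
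weights of a plane $Y$ add up to one.
\end{proof}

We know nothing about the restriction of the balanced function to a given solid. We therefore
need a bound on $Q_Z(t)$ that is uniform in $t$. Define the \emph{cost} of a plane by
\begin{equation}
 c(Y)=\begin{cases}1/2&\text{if $Y$ is a projective plane,}\\
 1/\gamma(Y)&\text{otherwise.}\end{cases}
\end{equation}
By Theorem~\ref{Theorem:dBE}, near-pencils have cost $1$ and all other planes have cost at
most $1/2$.

\begin{Proposition}
\label{Proposition:Local}
For every solid $Z$ and every function $t$,
\begin{equation}
 Q_Z(t)\ \ge\ \kappa(Z):=\frac{W_3(Z)^2}{\gamma(Z)}-\sum_{Y\subseteq Z}c(Y).
\end{equation}
\end{Proposition}

\begin{proof}
In this proof all lines and planes lie in $Z$. Let $\theta=W_3(Z)/\gamma(Z)$. After adding a
constant to $t$, we may assume that $t(Z)=\theta(\abs Z-1)$.
Put $d_X=\sum_{Y\supseteq X}w(X,Y)$. Then $\sum_Xd_X=W_3(Z)$ and
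\[
 Q_Z(t)=\sum_Xd_X^2-\sum_{X\subseteq Y}w(X,Y)^2 .
\]
For a fixed plane $Y$, the definition of the weights gives
\begin{align*}
 \sum_{X\subseteq Y}w(X,Y)^2&=\frac{1-t(Y)^2}{W_2(Y)}+\sum_{X\subseteq Y}t_X^2,\\
 \sum_{X\subseteq Y}t_X\,w(X,Y)&=\frac{t(Y)(1+t(Y))}{W_2(Y)}-\sum_{X\subseteq Y}t_X^2 .
\end{align*}
Using these formulas and $d_X^2\ge2(\theta-t_X)d_X-(\theta-t_X)^2$, we obtain
\begin{equation}
\label{eq:step}
\begin{split}
 Q_Z(t)\ \ge\ &2\theta W_3(Z)-\theta^2W_2(Z)+2\theta\,t(Z)\\
 &+\sum_X(r_X-1)t_X^2-\sum_Y\frac{(1+t(Y))^2}{W_2(Y)} .
\end{split}
\end{equation}

Next we claim that
\begin{equation}
\label{eq:hodge}
 \sum_X(r_X-1)t_X^2\ \ge\ \sum_Y\frac{t(Y)^2}{\nu(Y)}-\frac{t(Z)^2}{\abs Z-1},
\end{equation}
where $\nu(Y)=\abs Y-2$ for projective planes and $\nu(Y)=\abs Y-1$ for all other planes.
Since $r_X\ge2$, every long line satisfies
\[
 r_X-1\ \ge\ \frac{r_X-1}{\abs X-1}+\frac{r_X}4 .
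\]
For the other lines, $r_X-1=(r_X-1)/(\abs X-1)$. A projective plane $Y$ with $m$ points has
$m$ lines, all of them long, and $\sum_{X\subseteq Y}t_X^2\ge t(Y)^2/m$. Together with
Theorem~\ref{Theorem:DLM}, this proves \eqref{eq:hodge} with the coefficient
$\frac1{m-1}+\frac1{4m}$ for each projective plane. For $m\ge7$, this coefficient is at
least $\frac1{m-2}$. The claim follows.

Every plane satisfies $W_2(Y)=\nu(Y)+1/c(Y)$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:cs}
 \frac{(1+t(Y))^2}{W_2(Y)}\ \le\ \frac{t(Y)^2}{\nu(Y)}+c(Y).
\end{equation}
Inserting \eqref{eq:hodge}, \eqref{eq:cs}, and the value of $t(Z)$ into \eqref{eq:step} yields
\[
 Q_Z(t)\ \ge\ 2\theta W_3(Z)-\theta^2\gamma(Z)-\sum_Yc(Y)=\kappa(Z). \qedhere
\]
\end{proof}

This bound is poor when $Z$ consists of two long lines. We treat that case by symmetry.

\begin{Lemma}
\label{Lemma:TwoLines}
If the solid $Z$ is the union of two lines, then $Q_Z(t)\ge4/3$ for every $t$.
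\end{Lemma}

\begin{proof}
Let the lines be $L$ and $L'$, with $k\ge2$ and $k'\ge2$ points. By
Proposition~\ref{Proposition:Local}, $Q_Z$ is a quadratic polynomial that is bounded from
below. Hence it is convex. It is invariant under permutations of $L$ and of $L'$, so by
averaging we may assume that $t$ is invariant as well.

The planes of $Z$ are the $k'$ sets $L\cup\{p'\}$ with $p'\in L'$ and the $k$ sets
$L'\cup\{p\}$ with $p\in L$. Each of the $kk'$ lines $\{p,p'\}$ lies in one plane of each
kind. Let $y$ be the weight of $L$ in a plane of the first kind. The other lines of that plane
have weight $(1-y)/k$. Define $y'$ in the same way and let $s=y+y'$. Then
\begin{align*}
 Q_Z(t)&=2(1-y)(1-y')+k'(k'-1)y^2+k(k-1)y'^2\\
 &\ge2-2s+2(y^2+yy'+y'^2)\ \ge\ 2-2s+\tfrac32s^2\ \ge\ \tfrac43. \qedhere
\end{align*}
\end{proof}

It remains to estimate the first sum on the right-hand side of \eqref{eq:identity}.

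\begin{Lemma}
\label{Lemma:Diagonal}
We have $(n-3)\sum_Y1/W_2(Y)\ge\frac43W_4$. The inequality is strict if some solid has more
than four points.
\end{Lemma}

\begin{proof}
The solids through a plane $Y$ partition the points outside $Y$. Therefore
\[
 (n-3)\sum_Y\frac1{W_2(Y)}\ \ge\ \sum_Y\frac{n-\abs Y}{W_2(Y)}=\sum_Z\sigma(Z),
 \quad\text{where }\ \sigma(Z)=\sum_{Y\subseteq Z}\frac{\abs Z-\abs Y}{W_2(Y)} .
\]
Fix $Z$ and choose a plane $Y_0\subseteq Z$ for which $N=W_2(Y_0)$ is maximal.
If $N=3$, then all planes of $Z$ have three points and
$\sigma(Z)=\binom{\abs Z}3(\abs Z-3)/3$. This is at least $4/3$, with equality only for
$\abs Z=4$.

If $N\ge4$, then $\abs{Y_0}\ge4$, so all but at most one of the lines of $Y_0$ miss at least
two points of $Y_0$. Choose $p\in Z\setminus Y_0$. The $N$ planes $\cl(X\cup\{p\})$ with
$X\subseteq Y_0$ are distinct and meet $Y_0$ in $X$. They contribute at least $(2N-1)/N$ to
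$\sigma(Z)$, and $Y_0$ contributes at least $1/N$. Hence $\sigma(Z)\ge2$.
\end{proof}

The results of this section combine to the following statement.

\begin{Theorem}
\label{Theorem:General}
Let $M$ be any simple matroid of rank at least four. Put $\kappa^*(Z)=4/3$ if the solid $Z$ is
the union of two lines and $\kappa^*(Z)=\kappa(Z)$ otherwise. Then
\begin{equation}
 \frac{W_3^2}{W_2}\ \ge\ \frac{4W_4}{3(n-3)}+\sum_Z\kappa^*(Z).
\end{equation}
The inequality is strict if some solid has more than four points. In particular,
\eqref{eq:lps} holds whenever the average of $\kappa^*$ over all solids is at least $4/3$.
\end{Theorem}

\section{Purdy's inequality}
\label{Section:Purdy}

In this section we show that Purdy's inequality implies $\kappa^*(Z)\ge4/3$.
One extremal situation requires a separate count.

\begin{Lemma}
\label{Lemma:NearPencils}
Let $Z$ be a solid that is not the union of two lines. If all its planes are near-pencils,
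then $\chi(Z)\ge3$.
\end{Lemma}

\begin{proof}
A near-pencil has at most one long line, so the long lines of $Z$ are pairwise disjoint.
Partition $Z$ into its long lines and single points. Let $k_1,\ldots,k_s$ be the sizes of the
parts and let $e_j$ denote their $j$th elementary symmetric function. Two points from
different parts form a line, and three points from different parts form a plane. Every other
plane consists of a long line and one more point. Hence
\[
 \chi(Z)=g+\sum_{k_i\ge3}(\abs Z-k_i-1),\qquad\text{where } g=e_1-e_2+e_3 .
\]
All terms of the sum are positive. By assumption, $s\ge3$.

If $s=3$, there are at least two long lines. Each contributes at least $3$, and
$g=1+\prod_i(k_i-1)\ge1$. Now let $s\ge4$. Three or more real numbers that are at least one
satisfy $e_2\ge e_1$. Hence all partial derivatives of $g$ are at least one on $[1,\infty)^s$.
At $(1,\ldots,1)$, the value of $g$ is $1+\binom{s-1}3$. So $g\ge3$ unless $Z$ consists of four
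points, and then it is the union of two lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
Let $Z$ be a solid that is not the union of two lines and let $b=W_3(Z)$. Since
$b-\gamma(Z)=\chi(Z)-1\ge1$, we have
\[
 \kappa(Z)=\frac b{\gamma(Z)}\bigl(\chi(Z)-1\bigr)+\sum_{Y\subseteq Z}\bigl(1-c(Y)\bigr)
 \ >\ \chi(Z)-1+\sum_{Y\subseteq Z}\bigl(1-c(Y)\bigr).
\]
If some plane of $Z$ is not a near-pencil, this gives $\kappa(Z)>3/2$. Otherwise
$\kappa(Z)>2$ by Lemma~\ref{Lemma:NearPencils}. So $\kappa^*(Z)\ge4/3$ for all solids, and
Theorem~\ref{Theorem:General} gives \eqref{eq:lps}. The inequality is strict if some solid
has more than four points. If all solids have four points, then $W_k=\binom nk$ for $k\le4$
and equality holds.
\end{proof}

\section{Principal extensions}
\label{Section:Principal}

In this section we prove Purdy's inequality for principal matroids.
Let $F$ be a flat of a matroid $N$. The \emph{principal extension} of $N$ on $F$
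\cite[Section~7.2]{oxley} is the extension by an element $p$ such that for all subsets $A$ of
the ground set of $N$,
\begin{equation}
\label{eq:principal}
 p\in\cl(A)\quad\Longleftrightarrow\quad F\subseteq\cl(A).
\end{equation}
If $F$ is the whole ground set, this is the free extension that is used in \cite{lenz}.

\begin{Definition}
\label{Definition:Principal}
A matroid is \emph{principal} if it is a restriction of a matroid that arises from a Boolean
matroid by a sequence of principal extensions.
\end{Definition}

\begin{Example}
\label{Example:Gammoids}
Consider an acyclic digraph with a set $B$ of sinks. Call a set of vertices independent if it
can be linked into $B$ by vertex-disjoint paths. Let $p\notin B$ be a vertex with no incoming
arcs. For an independent set $I$ with $p\notin I$, the set $I\cup\{p\}$ is independent if and
only if $I\cup\{u\}$ is independent for some out-neighbour $u\notin I$ of $p$. So $p$ is added
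by a principal extension on the flat spanned by its out-neighbours. By induction, the gammoids
of acyclic digraphs are principal. They include the transversal matroids, which come from
bipartite graphs, and the positroids, which come from Le-diagrams \cite{oh,postnikov}.

Larson's graph consists of an edge $e$ and three paths between the ends of $e$. Its matroid is
principal as well: the last edge of each path lies freely on the flat spanned by $e$ and the
other edges of this path.
\end{Example}

An extension on a flat of rank at most one only adds a loop or a parallel element. For simple
principal matroids we may therefore assume that all flats $F$ have rank at least two.
Such a matroid has the following property.
\begin{equation}
\label{eq:sparse}
\parbox{0.8\textwidth}{Every non-empty restriction has a point that lies on at most one long
line of this restriction.}
\end{equation}
Indeed, take the element of the restriction that was added last. By \eqref{eq:principal},
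every long line through it spans the flat $F$ on which it was placed. If no element of the
restriction was added, there are no long lines at all.

We need two lower bounds for numbers of lines.

\begin{Lemma}
\label{Lemma:Fisher}
Let $I$ be a proper flat of a simple matroid of rank at least three on $m$ points. Then at
least $m-1$ lines are not contained in $I$.
\end{Lemma}

\begin{proof}
Let $f$ be a real function on the points whose sum over each of these lines is zero, and let
$s$ be the sum of all its values. If $p\notin I$ lies on $\rho$ lines, then $\rho\ge2$ and
$s+(\rho-1)f(p)=0$. Suppose that $s=0$. Then $f$ vanishes outside $I$. Each point of $I$ lies
on a line that meets $I$ only in this point, so $f=0$. Thus the functions $f$ form a space of
dimension at most one, and there are at least $m-1$ equations.
\end{proof}

\begin{Lemma}
\label{Lemma:Crossing}
Let $T$ be a simple matroid of rank at least three that satisfies \eqref{eq:sparse}.
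Suppose that its points are partitioned into at least two flats, called classes. Call a line
\emph{crossing} if it is not contained in a class. Then there are at least $\abs T-1$ crossing
lines. If no class is a single point, there are at least $\abs T$.
\end{Lemma}

\begin{proof}
A crossing line meets each class at most once. Choose a point $x$ as in \eqref{eq:sparse} and
let $j$ be the number of crossing lines through $x$ that have two points. Then $T$ has exactly
$j$ more crossing lines than $T'=T\setminus\{x\}$. We prove the first assertion by induction
on $\abs T$.

Suppose that $j=0$. Then $T$ is the union of the class $C$ of $x$ and a crossing line $L$
through $x$, and $\abs C\ge2$. The lines joining $C\setminus\{x\}$ to $L\setminus\{x\}$ are
distinct. Together with $L$, this gives
\[
 1+(\abs C-1)(\abs L-1)\ \ge\ \abs C+\abs L-2=\abs T-1
\]
crossing lines. Suppose that $j\ge1$. If $T'$ is a single class, then $j=\abs T-1$. If $T'$ is
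a crossing line, then $j\ge\abs{T'}-1$ and we count $T'$ as well. In all other cases the
induction hypothesis applies to $T'$.

Now assume that all classes have at least two points. If there are two classes, of sizes $a$
and $b$, then there are $ab\ge a+b$ crossing lines. If there are at least three, then each
class that does not contain $x$ contributes to $j$, so $j\ge2$. The first assertion applies to
$T'$ and completes the proof.
\end{proof}

\begin{Proposition}
\label{Proposition:PrincipalPurdy}
A simple principal matroid $Z$ of rank four is the union of two lines or satisfies
$\chi(Z)\ge2$.
\end{Proposition}

\begin{proof}
We use induction on $\abs Z$ and assume that $Z$ is not the union of two lines. Then $Z$ is not
Boolean. Let $p$ be the element of $Z$ that was added last and let $F$ be the flat on which it
was placed. This is a flat of the ambient matroid at that stage, and we take closures there.
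Put $Z'=Z\setminus\{p\}$. If $Z'$ has rank three, then
\[
 \chi(Z)=(\abs{Z'}+1)-(W_2(Z')+\abs{Z'})+(1+W_2(Z'))=2 .
\]
So assume that $Z'$ has rank four. Then $F\subseteq\cl(Z')$. Let $u$ be the number of two-point
lines of $Z$ through $p$ and let $a$ be the number of planes of $Z$ of the form $X\cup\{p\}$,
where $X$ is a line of $Z'$. These are exactly the lines and planes that are not spanned by
points of $Z'$, so
\begin{equation}
\label{eq:deletion}
 \chi(Z)=\chi(Z')+1-u+a .
\end{equation}

\smallskip
First suppose that $Z'$ is the union of two lines $L$ and $L'$ with $k$ and $k'$ points. Then
$\chi(Z')=2(k+k')-kk'-2$, and $p$ is spanned by neither line. Let $\delta\in\{0,1\}$ be the
number of points of $L$ in the plane spanned by $L'$ and $p$. Define $\delta'$ with the roles
of the lines exchanged. The point $p$ is collinear with a point of $L$ and a point of $L'$ if
and only if $\delta=\delta'=1$. Hence
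\[
 u=k+k'-2\delta\delta'\qquad\text{and}\qquad
 a=(k-\delta)(k'-\delta')+2-\delta-\delta' .
\]
By \eqref{eq:deletion}, $\chi(Z)$ is one of the numbers $k+k'+1$, $k$, $k'$, and $2$.

\smallskip
From now on $Z'$ is not the union of two lines, so $\chi(Z')\ge2$ by induction. It suffices to
show that $a\ge u-1$. By \eqref{eq:principal} and the exchange axiom, $X\cup\{p\}$ is a plane
of $Z$ for every line $X$ of $Z'$ such that $X\cup F$ has rank four.

If $F$ has rank at least three, then $u=\abs{Z'}$. We apply Lemma~\ref{Lemma:Fisher} to $Z'$,
with $I=F\cap Z'$ if $F$ has rank three and with $I=\emptyset$ if it has rank four. This gives
$a\ge\abs{Z'}-1$.

If $F$ has rank two, we partition $T=Z'\setminus F$ into classes according to the planes
through $F$. There are at least two classes since $Z'$ has rank four, and $T$ has rank at least
three since $Z'$ is not the union of two lines. Every crossing line $X$ of $T$ is a line of
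$Z'$ for which $X\cup F$ has rank four. So $a\ge\abs T-1$ by Lemma~\ref{Lemma:Crossing}. If
$\abs{F\cap Z'}\ne1$, then $u=\abs T$ and we are done. If $F\cap Z'=\{e\}$, then $u=\abs T+1$
and we need one more plane. If some class is a single point $x$, we take $\{e,x,p\}$. Otherwise
the second assertion of Lemma~\ref{Lemma:Crossing} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Principal}]
The solids of the simplification of a principal matroid are simple principal matroids. So the
claim follows from Proposition~\ref{Proposition:PrincipalPurdy}, Theorem~\ref{Theorem:Main},
and Example~\ref{Example:Gammoids}.
\end{proof}

\begin{Corollary}
Every principal matroid of rank at most five satisfies \eqref{eq:mason} for all $k$.
\end{Corollary}

\begin{proof}
The case $k=1$ is the bound $W_2\le\binom n2$, the case $k=2$ is \cite[Theorem~1.2]{dlm}, and
the case $k=3$ is Theorem~\ref{Theorem:Principal}. Let $k=4$ and $r=5$. If $n=5$, equality
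holds. Every plane is the intersection of two solids, so $W_4^2>2W_3$. This suffices for
$n\ge6$, where the constant in \eqref{eq:mason} is at most $15/8$.
\end{proof}

\section{Beyond Purdy's inequality}
\label{Section:Beyond}

Theorem~\ref{Theorem:General} is stronger than Theorem~\ref{Theorem:Main}, because large planes
have small cost.

\begin{Example}
\label{Example:K5}
The graphic matroid $Z$ of $K_5$ has $10$ points, $25$ lines, and $15$ planes, so $\chi(Z)=0$.
Ten of the planes are near-pencils, and five are copies of $M(K_4)$, which have cost $1/2$.
Hence
\[
 \kappa(Z)=\frac{15^2}{16}-10-\frac52=\frac{25}{16}>\frac43 .
\]
So solids of this type may be allowed in Theorem~\ref{Theorem:Main}.
\end{Example}

However, no sharper estimate for $Q_Z$ can yield \eqref{eq:lps} solid by solid for all
matroids.

\begin{Example}
Let $q\ge3$ be a prime power. Consider the points of the affine space $\mathrm{AG}(3,q)$
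together with the $q+1$ points of a conic in the plane at infinity. Keep all lines and all
affine planes, but replace the plane at infinity by the three-element subsets of the conic.
A line and a point outside it still lie in a unique plane, and we obtain a matroid $Z$ of rank
four with
\[
 W_2(Z)=q^2(q^2+q+1)+\binom{q+1}2,\qquad W_3(Z)=q(q^2+q+1)+\binom{q+1}3 .
\]
Let $t$ be balanced on $Z$. By Lemma~\ref{Lemma:Balanced},
\[
 Q_Z(t)\ \le\ \frac{W_3(Z)^2}{W_2(Z)}-\frac13\binom{q+1}3=-\frac{q^3}{18}+O(q^2),
\]
which is negative for large $q$.
\end{Example}

\begin{Remark}
The last example does not contradict \eqref{eq:lps}. It only shows that a proof for all
matroids by this method has to compare different solids with each other. We do not know whether
$\kappa^*(Z)\ge4/3$ for every solid that is realisable over $\mathbb C$. By
Theorem~\ref{Theorem:General}, this would imply \eqref{eq:lps} for all matroids that are
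realisable in characteristic zero.
\end{Remark}

\end{document}
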